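\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\p}{\mathrm{P}}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\opt}{opt}
\newcommand{\pt}[2]{\langle #1,#2\rangle}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}\;}

\title{\textbf{Bribery in Structured Approval Elections:\\ A Dichotomy for Every Set of Prices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider bribery in approval elections that must have the candidate interval (CI) or voter interval (VI) property both before and after the bribery. The classification of Kusek, Bredereck, Faliszewski, Kaczmarczyk, and Knop leaves two constructive problems open, both with unit prices. We settle them: deleting approvals in CI elections is in $\p$, and swapping approvals in VI elections is $\np$-complete. We then determine the complexity for every set of allowed prices. In particular, deleting approvals in CI elections is $\np$-complete for every pair of distinct prices other than $\{0,\infty\}$. All hardness results in this dichotomy hold for committees of size one.
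\end{abstract}

\section{Introduction}

We complete the complexity classification of constructive bribery under multiwinner approval voting with interval preferences. In this problem, due to Faliszewski, Skowron, and Talmon~\cite{FST}, one pays for adding, deleting, or swapping single approvals, with the aim of putting a preferred candidate among the $k$ most approved ones. The cheapest way of doing so shows how close the candidate came to being elected.

Kusek et al.~\cite{K} considered the problem on the candidate interval (CI) and voter interval (VI) domains of Elkind and Lackner~\cite{EL}. Since the bribed election must stay in the domain, the briber has fewer options, and a tractable problem can become intractable. Their first example of such a \emph{complexity reversal} is that deleting approvals in CI elections is $\np$-complete~\cite[Theorem~4]{K}. Its proof needs three prices ($0$, $1$, and $\infty$) and a large committee. They left the case of unit prices open, as well as that of unit-price swaps in VI elections. To our knowledge, neither has been resolved since.

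\begin{example}
Take the axis $c_1c_2c_3c_4c_5\,p$ and $k=5$. Two voters approve $\{c_1,\dots,c_5\}$, and three more approve $\{c_1,c_2\}$, $\{c_4,c_5\}$, and $\{p\}$, respectively. Without the CI requirement, deleting one approval of $c_3$ gets $p$ elected. With it, that voter must also give up everything on one side of $c_3$, and it is cheaper to delete two approvals of $c_1$.
\end{example}

\myparagraph{Our Contribution.}
The two open cases have opposite answers. Both are part of the following result.

\begin{theorem}\label{thm:main}
Fix a finite nonempty set $\Pi\subseteq\{0,1,2,\dots\}\cup\{\infty\}$, and require all prices to belong to $\Pi$.
\begin{enumerate}
\item \textsc{AV-\$DelApprovals-CI-Bribery} is in $\p$ if $|\Pi|=1$ or $\Pi=\{0,\infty\}$, and is $\np$-complete otherwise.
\item \textsc{AV-\$SwapApprovals-VI-Bribery} and \textsc{AV-\$SwapApprovals-CI-Bribery} are in $\p$ if $\Pi=\{0\}$ or $\Pi=\{\infty\}$, and are $\np$-complete otherwise.
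\end{enumerate}
The algorithms work for all committee sizes, and the hardness results hold for $k=1$.
\end{theorem}

The other constructive CI and VI problems of Kusek et al.\ are in $\p$ for arbitrary prices~\cite[Theorems 1--3, 5, 6]{K}, so the classification is now complete; see Table~\ref{tab}. For deletions we also determine what the prices may depend on. Our algorithm allows each \emph{candidate} to have an arbitrary price (Theorem~\ref{thm:alg}), whereas giving each \emph{voter} one of two positive prices makes the problem $\np$-complete (Theorem~\ref{thm:voter}). Finally, we settle the destructive variant of unit-price VI swaps (Theorem~\ref{thm:destr}).

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Problem & Kusek et al.~\cite{K} & This paper\\
\midrule
Delete, CI, unit prices & open & $\p$, even with candidate prices\\
Delete, CI, priced & $\np$-com.\ for $\{0,1,\infty\}$, large $k$ & $\np$-com.\ for any pair but $\{0,\infty\}$, $k=1$\\
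Swap, VI, unit prices & open & $\np$-com., $k=1$\\
Swap, CI, unit prices & $\np$-com., large $k$ & $\np$-com., $k=1$\\
\bottomrule
\end{tabular}
\caption{Earlier and new results on constructive bribery.}\label{tab}
\end{table}

\myparagraph{Complexity Reversals and Related Work.}
In unrestricted single-winner elections, priced deletions and priced swaps are both tractable~\cite{FST,F}. Thus every hard case of Theorem~\ref{thm:main} is a complexity reversal.

We borrow three ideas from Kusek et al.: ballots that must choose between their two ends, the counting argument behind Lemma~\ref{lem:row}, and ballots too long to be moved far. The selection problems inside our reductions are akin to job interval selection and colorful independent set~\cite{S,BMNW}. Laying out a grid along a line, as we do for VI swaps, also underlies the recent hardness proofs for partial interval multicover~\cite{Z,A}; there, intervals are selected rather than modified. Our dynamic program splits at a maximum, in the manner of Cartesian trees~\cite{V}. The main new ingredient of the algorithm is an exact formula for the bribery cost once we know who may stay ahead of the preferred candidate (Lemma~\ref{lem:exact}).

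\section{Preliminaries}

We write $[t]=\{1,\dots,t\}$ and $x^+=\max\{x,0\}$. Intervals may be empty.

\myparagraph{Structured Elections.}
An election has a set $C$ of $m$ candidates and a list $V$ of voters. We identify each voter with a ballot $v\subseteq C$, and $\score(c)$ is the number of ballots containing $c$. Under approval voting (AV), a candidate belongs to some winning committee of size $k$ exactly if at most $k-1$ candidates have a higher score. An election is CI if every ballot is an interval of a given order of the candidates, called the axis. It is VI if the voters approving each candidate form an interval of a given order of the voters.

\myparagraph{Bribery Problems.}
The input consists of a CI or VI election with its order, a committee size $k$, a candidate $p$, and an integer budget $B$. A deletion removes one candidate from one ballot. A swap replaces one candidate in one ballot by another. Each operation costs $1$ or, in the variants marked with \$, has its own price. We ask if operations of total cost at most $B$ can put $p$ in some winning committee, so that the final election is CI or VI for the same order. All these problems are in $\np$~\cite{K}.

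A bribery by deletions in a CI election replaces each ballot by a subinterval, and we call it a \emph{trimming}. For swaps, we say that a candidate \emph{loses} a voter who approves it only before the bribery, and \emph{gains} a voter who approves it only afterwards. A change can be realized by swaps exactly if each voter has as many gains as losses. The number of swaps needed is the total number of losses.

\myparagraph{Computational Problems.}
We reduce from satisfiability of CNF formulas in which each variable occurs at most three times~\cite{T}, and from the following problem~\cite{G}. Both are $\np$-complete.

\begin{definition}
An instance of \textsc{RX3C} has $q=3n$ elements $x_1,\dots,x_q$ and $q$ three-element sets $S_1,\dots,S_q$, with each element in exactly three sets. The question is whether some $n$ of the sets cover all elements. Such sets form an exact cover.
\end{definition}

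The \emph{row} of an \textsc{RX3C} instance is a sequence with a \emph{slot} $(i,x)$ for each $x\in S_i$. The three slots of a set are consecutive and form its \emph{block}. There is one \emph{separator} between each two consecutive blocks.

\begin{lemma}\label{lem:row}
If there is an exact cover, then the slots can be partitioned into $2n$ blocks and one slot of each element. If the slots can be covered by at most $2n$ blocks and at most one slot of each element, then there is an exact cover.
\end{lemma}
\begin{proof}
For the first claim, take the blocks of the sets outside the cover and the slots of the sets in it. For the second, at least $n$ blocks are unused, and their slots belong to distinct elements.
\end{proof}

\section{Deleting Approvals}

It never helps to delete an approval of $p$. Indeed, restoring a ballot from which $p$ was deleted raises the score of $p$ by one and every other score by at most one.

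\subsection{One Price per Candidate}

Suppose that deleting any approval of a candidate $c$ costs a nonnegative integer $w(c)$. The \emph{weight} of $S\subseteq C$ is $w(S)=\sum_{c\in S}w(c)$. Fix an integer $s\ge0$. For $X\subseteq C$, let $\opt(X)$ be the least cost of a trimming after which every candidate outside $X$ has score at most $s$. We first compute $\opt(X)$ and then optimize over $X$.

Call the candidates outside $X$ \emph{gates}, and list them as $y_1,\dots,y_r$ along the axis. They split $X$ into possibly empty intervals $R_0,\dots,R_r$, called \emph{rooms}, with $y_j$ between $R_{j-1}$ and $R_j$. If an interval $v$ contains exactly the gates $y_a,\dots,y_b$, its \emph{pieces} are $v\cap R_{a-1},\dots,v\cap R_b$, including the empty ones. An interval without gates is its own single piece. Let $M(v)$ be the largest weight of a piece of $v$. For $y_j\in v$, let $\lambda_j(v)$ and $\rho_j(v)$ be the largest weights of a piece of $v$ to the left and to the right of $y_j$. The \emph{toll} of $v$ at $y_j$ is
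\[
g_j(v)=w(y_j)+\min\{\lambda_j(v),\rho_j(v),w(R_j)\}.
\]
For a list of numbers, $\tail$ denotes the sum of all but the $s$ largest ones. It is $0$ if the list has at most $s$ entries.

\begin{lemma}\label{lem:exact}
$\opt(X)=\sum_{j=1}^r\tail\big(g_j(v): v\in V,\ y_j\in v\big)$.
\end{lemma}
\begin{proof}
Let $v$ contain exactly the gates $y_a,\dots,y_b$. For $a\le j\le b$, either $R_j\subseteq v$ or $v\cap R_j$ is the last piece of $v$. In both cases $\min\{\rho_j(v),w(R_j)\}=w(v\cap R_j)$. Setting $\lambda_{b+1}(v)=M(v)$, we get
\begin{equation}\label{eq:toll}
g_j(v)-w(y_j)=\min\{\lambda_j(v),w(v\cap R_j)\}=w(v\cap R_j)+\lambda_j(v)-\lambda_{j+1}(v).
\end{equation}
Summing over $j$ gives the following identity, which also holds for intervals without gates:
\begin{equation}\label{eq:id}
w(v)=M(v)+\sum_{y_j\in v}g_j(v).
\end{equation}
Neither $M$ nor a toll can grow when we pass to a subinterval $v'\subseteq v$. Hence
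\begin{equation}\label{eq:lb}
w(v)-w(v')\ge\sum_{y_j\in v\setminus v'}g_j(v).
\end{equation}
At most $s$ voters keep each gate, so the claimed value is a lower bound. To attain it, we find a trimming that keeps the largest tolls at every gate and makes \eqref{eq:lb} tight for every voter.

\emph{Ranking the voters.} Give the piece $v\cap R_i$ the \emph{key} $w(v\cap R_i)+i/(r+1)$, so that pieces in different rooms have different keys. Define $\lambda^*_j$ and $\rho^*_j$ like $\lambda_j$ and $\rho_j$, but with keys in place of weights. The \emph{peak} of $v$ is its piece with the largest key. Let $\prec_L$ order the voters by increasing left endpoints and $\prec_R$ by decreasing right endpoints, with ties broken by position in $V$.

At gate $y_j$, rank the voters approving $y_j$ by decreasing value of $\min\{\lambda_j^*,\rho_j^*\}$. If several voters share a value, its fractional part identifies a room. Order these voters by $\prec_L$ if the room is to the left of $y_j$, and by $\prec_R$ otherwise. Tolls are nonincreasing along this ranking. A voter \emph{passes} $y_j$ if it is among the first $s$.

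Suppose that $y_j\in v$ is to the left of the peak of $v$, so $\lambda_j^*(v)<\rho_j^*(v)$. We claim that the voters ranked above $v$ at $y_j$ are exactly those in
\[
A_j=\{u\in V: y_j\in u,\ u\prec_L v,\ \rho_j^*(u)>\lambda_j^*(v)\}.
\]
If $u\in A_j$, then $\lambda_j^*(u)\ge\lambda_j^*(v)$, because $u$ starts no later than $v$. So the value of $u$ is at least that of $v$, and a tie goes to $u$. Conversely, let $u$ be ranked above $v$. Then $\rho_j^*(u)\ge\lambda_j^*(v)$, and the inequality is strict because the two keys come from different rooms. If $v\prec_L u$, then the value of $u$ is at most $\lambda_j^*(u)\le\lambda_j^*(v)$ and a tie goes to $v$, a contradiction. This proves the claim.

Now let $y_j,y_{j+1}\in v$ both be to the left of the peak. We have two facts.
\begin{enumerate}
\item[(a)] $A_{j+1}\subseteq A_j$. Indeed, each $u\in A_{j+1}$ starts no later than $v$, so it contains $y_j$, and
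$\rho_j^*(u)\ge\rho_{j+1}^*(u)>\lambda_{j+1}^*(v)\ge\lambda_j^*(v)$.
\item[(b)] If $\lambda_j^*(v)=\lambda_{j+1}^*(v)$, then $A_j=A_{j+1}$. Indeed, $R_j\subseteq v$, so every key in $R_j$ is at most $\lambda_{j+1}^*(v)$. For $u\in A_j$, the larger key $\rho_j^*(u)$ must therefore come from a room beyond $y_{j+1}$, which gives $u\in A_{j+1}$.
\end{enumerate}
The symmetric statements hold to the right of the peak, using $\prec_R$.

\emph{The trimming.} Ballots without gates stay intact. For any other ballot $v$, let $v'$ consist of its peak, the gates it passes, and its pieces adjacent to these gates. By (a), a voter who passes a gate passes all gates between that gate and its peak. So $v'$ is an interval, and $M(v')=M(v)$.

Suppose that $v$ passes a gate $y_j$ to the left of its peak, and that $\lambda_j^*(v)$ is attained in $R_i$. Then $\lambda_{i+1}^*(v)=\dots=\lambda_j^*(v)$. By (b), $v$ passes $y_{i+1}$, so $v'$ contains $v\cap R_i$. As it also contains the peak, $g_j(v')=g_j(v)$. The same holds on the right. By \eqref{eq:id}, inequality \eqref{eq:lb} is tight.
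\end{proof}

\begin{theorem}\label{thm:alg}
\textsc{AV-DelApprovals-CI-Bribery} is in $\p$. So is \textsc{AV-\$DelApprovals-CI-Bribery} when the price of a deletion depends only on the candidate.
\end{theorem}
\begin{proof}
Replace all infinite prices, as well as the price of $p$, by $B+1$, and let $s=\score(p)$. We have a yes-instance exactly if $\opt(X)\le B$ for some $X$ with $|X|\le k-1$.

We first rewrite Lemma~\ref{lem:exact} in terms of pairs of rooms. Let $e(c)=w(c)(\score(c)-s)^+$. For disjoint intervals $L,R$, let $N_t(L,R)$ count the voters $v$ with $w(v\cap L)\ge t$ and $w(v\cap R)\ge t$. For nonnegative integers $z_v$, we have $\tail(z_v:v\in V)=\sum_{t\ge1}(|\{v:z_v\ge t\}|-s)^+$. Hence, for an integer $\mu\ge0$,
\[
\Gamma(L,R,\mu):=\sum_{t>\mu}(N_t(L,R)-s)^+
=\tail\big((\min\{w(v\cap L),w(v\cap R)\}-\mu)^+:v\in V\big),
\]
and this number is computable in polynomial time.

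Fix a gate $y_j$ and $t\ge1$, and let $R_i$ be the last room before $R_j$ of weight at least $t$. By \eqref{eq:toll}, the voters with $y_j\in v$ and $g_j(v)-w(y_j)\ge t$ are exactly those counted by $N_t(R_i,R_j)$. If there is no such room, there are no such voters. Write $\mu(L,R)$ for the largest weight of a room strictly between $L$ and $R$, or $0$ if there is none. Since $N_t(L,R)=0$ for $t>\min\{w(L),w(R)\}$, we obtain
\begin{equation}\label{eq:pairs}
\opt(X)=\sum_{c\notin X}e(c)+\sum_{L\text{ before }R}\Gamma(L,R,\mu(L,R)),
\end{equation}
where $L$ and $R$ range over the nonempty rooms.

We minimize \eqref{eq:pairs} by dynamic programming. Let $L$ and $R$ be nonempty intervals, with $L$ before $R$ and at least one candidate between them. An \emph{$(L,R)$-arrangement} is a family of nonempty intervals between $L$ and $R$, each of weight at most $\min\{w(L),w(R)\}$, such that these intervals, $L$, and $R$ are pairwise disjoint and nonadjacent. Its \emph{value} is the right-hand side of \eqref{eq:pairs} for the part of the axis from $L$ to $R$, with $L$, $R$, and the members of the family as rooms. Let $F(L,R,\kappa)$ be the least value of an arrangement whose members contain at most $\kappa$ candidates in total.

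The empty arrangement has value $\Gamma(L,R,0)$ plus the sum of $e(c)$ over the candidates between $L$ and $R$. A nonempty one consists of a heaviest member $Q$, an $(L,Q)$-arrangement, and a $(Q,R)$-arrangement, and the latter two can be chosen independently. Apart from $(L,R)$, each pair of rooms on opposite sides of $Q$ includes a room of weight at most $w(Q)$, so it contributes $0$. Thus $F(L,R,\kappa)$ is the minimum of the value of the empty arrangement and the numbers
\[
\Gamma(L,R,w(Q))+F(L,Q,\kappa_1)+F(Q,R,\kappa_2).
\]
Here $\{Q\}$ ranges over the one-member $(L,R)$-arrangements, and $\kappa_1,\kappa_2\ge0$ satisfy $\kappa_1+\kappa_2+|Q|=\kappa$.

Finally, add two candidates approved by nobody at each end of the axis. Give the inner ones weight $0$ and the outer ones weight $w(C)+1$, and let $L_\star,R_\star$ be the singletons of the outer ones. The $(L_\star,R_\star)$-arrangements correspond exactly to the sets $X\subseteq C$, and the new candidates contribute nothing to the value. We accept if $F(L_\star,R_\star,k-1)\le B$. There are $O(m^4k)$ states with $O(m^2k)$ options each, so the running time is polynomial, even for prices written in binary.
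\end{proof}

\subsection{Two Prices}

If the prices are $0$ and $\infty$, it is optimal to trim each ballot to the smallest interval that contains its undeletable approvals and its approval of $p$, if any. Every other pair of prices is hard.

\begin{theorem}\label{thm:two}
Let $0\le a<b\le\infty$ and $(a,b)\ne(0,\infty)$. Then \textsc{AV-\$DelApprovals-CI-Bribery} with prices in $\{a,b\}$ is $\np$-complete, even for $k=1$.
\end{theorem}
\begin{proof}
In both cases we reduce from \textsc{RX3C}.

\smallskip\noindent\textbf{Case of finite $b$:}
The axis is the row followed by $p$. Each separator, and also $p$, has one voter who approves only this candidate, at price $b$. There are $2n$ block voters and one voter for each element, and they all approve the whole row. A block voter has price $b$ on all slots, and the voter of an element $x$ has price $b$ on the slots of $x$. The remaining prices are $a$. The budget is the total price of all approvals minus $bm$.

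If $p$ wins, every score is at most one. So a trimming succeeds within the budget exactly if every candidate keeps precisely one approval, of price $b$. The block and element voters then keep no separators. Each block voter therefore keeps a part of one block, and each element voter keeps at most one slot, which belongs to its element. By Lemma~\ref{lem:row}, such a trimming exists if and only if there is an exact cover.

\smallskip\noindent\textbf{Case of $b=\infty$:}
By scaling, assume that $a=1$. Let $H=4q+2$. We view the candidates as tiles on a line, which is divided into segments $0,1,\dots,4q$, each of length $H$. Segments $0$ and $4q$ are \emph{outer} and consist of tiles of length $2$. The others are \emph{inner} and consist of tiles of length $1$. Let $\pt rt$ be the point at distance $t$ from the start of segment $r$. The \emph{charge} $\omega(c)$ of a candidate is its length if its segment is even, and $-1$ if its segment is odd.

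For each set $S_j$, mark the point $\pt r{2j}$ in each even segment $r$ and the point $\pt r{H-2j}$ in each odd one, with the following exception. For each $x_e\in S_j$, mark nothing in segments $4e-3$ and $4e-1$, and in segment $4e-2$ mark $\pt{4e-2}{H-2j}$ instead. All marks are tile borders in the interior of a segment, and different sets have no marks in common.

For each two consecutive marks of $S_j$, create a voter who approves the candidates between them at price $1$. These voters form the \emph{chain} of $S_j$. We call approvals of price $1$ \emph{cheap}, and we consider the total charge of the cheap approvals that a voter keeps.
\begin{enumerate}
\item If one of the two marks is in an odd segment, the voter is \emph{anchored}: it also approves the next candidate beyond that mark, at price $\infty$. Reading its cheap approvals from this end, the total charge first falls and then rises back to $0$. So the voter keeps charge at most $0$, with equality exactly if it keeps all its cheap approvals (it is \emph{on}) or none (it is \emph{off}).
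\item Otherwise the voter is \emph{free}. It approves a whole odd segment and a part of length $t<H$ on each side. So it keeps charge at most $t$, with equality exactly if it keeps one whole side and nothing else. It is \emph{off} if that side lies in a segment $4e-2$, and \emph{on} otherwise. Each incidence $x_e\in S_j$ gives two free voters, with $t=H-2j$ and $t=2j$.
\end{enumerate}
In total, the voters keep charge at most $3qH$.

Give each inner candidate $c$ a capacity $u(c)$, equal to $n-1$ in odd segments, $n+1$ in segments $4e-2$, and $n$ in segments $4e$. Let $s$ be the number of chain voters plus $n+1$. Add single-candidate ballots of price $\infty$ so that $p$, placed last on the axis, has $s$ approvals, and each inner candidate $c$ has exactly $s-u(c)$ approvals of price $\infty$. Let $A=qH(4q-\frac12)$ be the number of cheap approvals, and set
\[
\Theta=3qH+\sum_{c\text{ inner}}(2-\omega(c))u(c)=H(8qn-2q-n),\qquad B=A-\Theta/2.
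\]

Consider a trimming of finite cost in which each candidate $c$ keeps $f(c)$ cheap approvals. Then $p$ wins exactly if $f\le u$ on the inner candidates, and in this case
\[
2\sum_cf(c)=\sum_c\omega(c)f(c)+\sum_{c\text{ inner}}(2-\omega(c))f(c)\le\Theta.
\]
The cost is at most $B$ exactly if equality holds. Since $2-\omega(c)>0$ for inner candidates, a trimming succeeds within the budget if and only if every chain voter is on or off and $f=u$ on the inner candidates.

Given an exact cover, turn its chains on and all other chains off. Then $f=n$ on the inner segments $4e$. On segments $4e-3$, $4e-2$, and $4e-1$, the $n-1$ chosen sets that do not contain $x_e$ contribute one each. The two unchosen sets that contain $x_e$ add one each on segment $4e-2$. Thus $f=u$.

Conversely, take a trimming that succeeds within the budget. The kept intervals of cheap approvals end only at marks and at segment borders, and $f$ is constant on each inner segment. Hence, at each inner mark, the cheap approvals kept by the two adjacent chain voters either both reach the mark or both do not. If both voters are free and the mark is in a segment $4e-2$, reaching it means being off. At all other marks, it means being on. So each chain is entirely on or entirely off. By the value of $f$ on segment $4$, exactly $n$ chains are on. By its value on segment $4e-3$, exactly $n-1$ of their sets miss $x_e$. These $n$ sets form an exact cover.
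\end{proof}

\subsection{One Price per Voter}

Theorem~\ref{thm:alg} has no analogue for prices attached to voters, unless $\p=\np$. Here the committee size is part of the input.

\begin{theorem}\label{thm:voter}
For all $0<a<b\le\infty$, \textsc{AV-\$DelApprovals-CI-Bribery} is $\np$-complete even if each voter has a single price, $a$ or $b$, for all its approvals.
\end{theorem}
\begin{proof}
We reduce from \textsc{RX3C}. Let $Z=3n+1$. For $i,c\in[q]$, let $h_i(c)=4$ if $x_c\in S_i$, and $h_i(c)=3$ otherwise. Let $h_{q+1}(c)=-Z$.

The axis consists of segments $1,\dots,q+1$, with a \emph{wall} of $4qa+1$ candidates between each two consecutive ones, followed by $p$. Segment $i$ has \emph{cells} $(i,1),\dots,(i,q)$, listed from left to right for odd $i$ and from right to left for even $i$. Thus cells at equal distances on the two sides of a wall have the same second index. A cell consists of four candidates, in this order: a \emph{pad}, a \emph{switch}, a \emph{limiter}, and another pad.

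For each wall and each $t\in[q]$, create a group of voters of price $a$, called \emph{wires}, who approve the wall and the $t$ nearest cells on each side. The group has size $2$ for $t<q$ and size $2Z$ for $t=q$. In an \emph{orientation}, each wire keeps exactly its cells on one side. All orientations keep the same number $\Omega$ of approvals.

Let $\beta(i,c)$ be the number of wires that keep cell $(i,c)$ when every group is split evenly. For any orientation, let $\tau_i(c)$ be the number of wires of the $i$-th wall that keep $(i,c)$, minus this number for the even split. Set $\tau_0=\tau_{q+1}=0$. Then $(i,c)$ is kept by $\beta(i,c)+\Delta_i(c)$ wires, where
\[
\Delta_i=\tau_i-\tau_{i-1}.
\]
We always have $|\tau_i(c)-\tau_i(c+1)|\le1$. Conversely, all integer functions $\tau_1,\dots,\tau_q$ with this property and with values in $[-Z,Z]$ come from an orientation. The large group sets the value at the farthest cell, and the small groups set the consecutive differences.

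Let $s$ be the number of wires plus $4$. Assign capacity $0$ to wall candidates and to $p$, and capacity $s$ to pads. In cell $(i,c)$, assign capacity $\beta(i,c)$ to the switch and $\beta(i,c)+h_i(c)$ to the limiter. A candidate of capacity $u$ gets $s-u$ single-candidate ballots of price $b$. Let $A_0$ be the number of approvals of all wires, and let $G=A_0+sm+qZ+1$. For $i\le q$, the switch of $(i,c)$ is a \emph{bonus switch} and gets $G-h_i(c)$ single-candidate \emph{bonus ballots} of price $a$. With $A$ denoting the number of approvals of price $a$, set
\[
K=nq,\qquad k=K+1,\qquad B=a(A-\Omega-KG+qZ).
\]

Suppose that $I\subseteq[q]$ indexes an exact cover. For $i\le q$, let $\tau_i=\sum_{j\in I,\,j\le i}h_j$. Each $\tau_i$ takes at most two consecutive values in $[0,Z]$, so there is a corresponding orientation, and $\tau_q\equiv Z$. Keep the bonus ballots in the segments from $I$, of which there are $KG-n(3q+3)=KG-qZ$, and empty the other bonus ballots. This costs $B$, and only the $K$ switches of those segments can have score above $s$.

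For the converse, suppose that we have a yes-instance. Take a cheapest trimming in which the set $X$ of candidates with score above $s$ has size at most $K$. It costs at most $B$, so it keeps at least $KG-qZ$ approvals of price $a$. If $X$ contained fewer than $K$ bonus switches, it would keep at most $A_0+sm+(K-1)G<KG-qZ$ of them. So $X$ consists of exactly $K$ bonus switches.

No wire keeps a wall candidate. For $b=\infty$ this follows from the capacities. For finite $b$, we could cut such a wire down to what it keeps on one side, and restore one ballot of price $b$ at each wall candidate that it drops. Each such candidate saves $b-a\ge1$. Further deletions are needed only if the wire kept the whole wall, and they cost at most $4qa$. The result would be a cheaper trimming.

Hence the wires keep subsets of what they keep in some orientation. For a candidate $z$, let $\varepsilon(z)\ge0$ count the wire approvals missing with respect to this orientation, and let $\xi(z)$ count the deleted approvals of price $b$. Let $\sigma(i,c)$ count the bonus ballots kept in cell $(i,c)$. With the convention $\infty\cdot0=0$, the budget gives
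\begin{equation}\label{eq:budget}
a\sum\varepsilon+b\sum\xi\le a\Big(\sum\sigma-KG+qZ\Big).
\end{equation}
The capacities give one inequality for each cell:
\begin{align*}
\sigma(i,c)+\Delta_i(c)&\le\varepsilon(z)+\xi(z) &&\text{if $i\le q$ and the switch is not in $X$,}\\
\sigma(i,c)-G+\Delta_i(c)\le\Delta_i(c)-h_i(c)&\le\varepsilon(z)+\xi(z) &&\text{if the switch is in $X$,}\\
Z+\Delta_i(c)&\le\varepsilon(z)+\xi(z) &&\text{if $i=q+1$.}
\end{align*}
Here $z$ is the switch in the first line and the limiter in the other two. Since $\sum_i\Delta_i=0$, the leftmost expressions sum to $\sum\sigma-KG+qZ$. Comparing with \eqref{eq:budget} shows that $\xi=0$ and that $\varepsilon$ vanishes on the pads. Each side of a wire begins and ends with a pad, so $\varepsilon=0$ everywhere. By \eqref{eq:budget}, all the cell inequalities are now tight.

It follows that $\tau_q\equiv Z$. Moreover, for $i\le q$ we have $\Delta_i(c)=h_i(c)\ge3$ if the switch of $(i,c)$ is in $X$, and $\Delta_i(c)\le0$ otherwise. As $|\Delta_i(c)-\Delta_i(c+1)|\le2$, each segment has all or none of its switches in $X$. The segments of the first kind form a set $I$ of size $n$, and $\sum_{i\in I}h_i(c)\ge\tau_q(c)=3n+1$ for every $c$. Thus the sets indexed by $I$ cover all elements.
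\end{proof}

\section{Swapping Approvals}

With unit prices, no swap can be forbidden directly. We instead choose the budget so that every swap must take an approval from a candidate who is ahead of $p$.

\subsection{Voter Interval Elections}

\begin{theorem}\label{thm:vi}
\textsc{AV-SwapApprovals-VI-Bribery} is $\np$-complete, even for $k=1$. The same holds for the variant with prices in $\{0,\infty\}$.
\end{theorem}
\begin{proof}
\textbf{Case of unit prices:}
Take a CNF formula with $q$ nonempty clauses in which each variable occurs at most three times. Two literal occurrences \emph{conflict} if they are opposite literals of one variable. Number the occurrences $1,\dots,N$ so that conflicting ones are consecutive. To do so, list them variable by variable, and if a variable has three occurrences of mixed signs, put the one with the minority sign in the middle. Let $\gamma(i)\in[q]$ be the clause of occurrence $i$. The formula is satisfiable exactly if we can pick one occurrence from each clause without conflicts.

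\emph{Columns and groups.} Consider columns $1,\dots,W$, where $W=4q+5$. Occurrence $i$ has the \emph{range}
\[
J_i=\{2\gamma(i),\dots,2\gamma(i)+2q+4\}
\]
of $\delta=2q+5$ columns. Each range contains $2q,\dots,2q+6$ and is bordered by two odd columns. For each column, we partition $[N]$ into intervals, called \emph{groups}, and give them capacities.
\begin{enumerate}
\item For $j\in[q]$, column $2j$ has the single group $[N]$, with capacity $j$. Column $2j+2q+4$ also has the single group $[N]$, with capacity $q-j+1$.
\item In column $2q+2$, the conflicting pairs $\{i,i+1\}$ with $i$ odd are groups. In column $2q+4$, those with $i$ even are groups. All other groups in these two columns are singletons, and all capacities are $1$.
\item In odd columns, all groups are singletons of capacity $1$.
\end{enumerate}
A set $Y\subseteq[N]$ \emph{fits} if, for each group $Q$ of each column $c$, the number of $i\in Y\cap Q$ with $c\in J_i$ is at most the capacity $u(c,Q)$. The first item says that at most $j$ members of $Y$ lie in clauses $1,\dots,j$, and at most $q-j+1$ lie in clauses $j,\dots,q$. For $|Y|=q$, this means one member per clause. The second item excludes conflicts, and the third imposes nothing. So the formula is satisfiable exactly if some set of size $q$ fits.

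\emph{The election.} For an even number $T$ given below, the voters are $1,\dots,2NT$, in this order. We write $\pt\ell c$ for voter $\ell T+T/2+c$, and say that this voter is in \emph{layer} $\ell$ and column $c$. A \emph{long link} at $(\ell,c)$ is a candidate approved by the voters from $\pt\ell c$ to $\pt{\ell+1}c$, so its score is $T+1$. A \emph{short link} at $(\ell,c)$ is approved by the voters strictly between these two, so its score is $T-1$. The candidates are as follows.
\begin{enumerate}
\item Candidate $p$ is approved by voters $1,\dots,T$.
\item For $i\in[N]$, candidate $o_i$ is approved by the voters from $\pt{2i-2}{\min J_i}$ to $\pt{2i-1}{\max J_i}$. Its score is $T+\delta$.
\item For each group $Q=\{i,\dots,i'\}$ of each column $c$, there are $q$ long and $q$ short links at $(\ell,c)$ for every $\ell$ with $2i-2\le\ell<2i'-2$. There are also $u(c,Q)$ further short links at $(2i-2,c)$, called \emph{sinks}.
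\item There are $N-q$ \emph{spare} candidates, approved by nobody.
\end{enumerate}
Let $\Lambda$ be the number of long links, which does not depend on $T$. Set $k=1$, $B=N\delta+\Lambda$, and $T=2(B+W+1)$.

\emph{From a fitting set to a bribery.} Let $Y$ fit, with $|Y|=q$. Each $o_i$ loses its first $\delta$ voters, and each long link loses its first voter. This makes $B$ losses. For each $i\notin Y$, a separate spare gains the voters lost by $o_i$.

It remains to balance the other losses. Fix a group $Q=\{i,\dots,i'\}$ of a column $c$, and let $r_\ell\le q$ count the $j\in Y\cap Q$ with $c\in J_j$ and $2j-2>\ell$. For $2i-2\le\ell<2i'-2$, let $r_\ell$ of the $q$ short links at $(\ell,c)$ other than sinks gain $\pt{\ell+1}c$, and let the rest of them gain $\pt\ell c$. Together with the long links, this gives a net loss of $r_\ell$ at $\pt\ell c$ and a gain of $r_\ell$ at $\pt{\ell+1}c$. The candidates $o_j$ with $j\in Y$ have $r_{\ell-1}-r_\ell$ losses at $\pt\ell c$, and $r_{2i'-2}=0$. So all these voters are balanced, except for $r_{2i-3}$ excess losses at $\pt{2i-2}c$. As $Y$ fits, $r_{2i-3}\le u(c,Q)$, and we let that many sinks gain this voter. The result is a VI election with all scores at most $T$.

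\emph{From a bribery to a fitting set.} Suppose that at most $B$ swaps make $p$ a winner. A candidate that loses voter $T+1$ must also lose all its voters on one side of it, which by the choice of $T$ makes more than $B$ losses. So the ballot of voter $T+1$ does not change. Since $T>B$, candidate $p$ keeps one of its voters, and its new interval lies within $[T]$. Hence all final scores are at most $T$.

This forces at least $\delta$ losses for each $o_i$ and at least one for each long link, which exhausts the budget. Consequently:
\begin{itemize}
\item Candidate $o_i$ gains nothing and loses a prefix and a suffix of total length $\delta$. That is, for each $c\in J_i$, it loses exactly one of $\pt{2i-2}c$ and $\pt{2i-1}c$.
\item A long link at $(\ell,c)$ gains nothing and loses exactly one of $\pt\ell c$ and $\pt{\ell+1}c$.
\item Nobody else loses a voter. So $p$ gains nothing, and a short link at $(\ell,c)$ gains at most one voter, which is $\pt\ell c$ or $\pt{\ell+1}c$.
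\item A spare gains an interval of voters, each of whom has a loss. This interval lies in one layer, within columns $1,\dots,W$.
\end{itemize}
For a group $Q=\{i,\dots,i'\}$ of a column $c$, let $D(c,Q)=\{\pt\ell c:2i-2\le\ell\le2i'-1\}$. These sets are pairwise disjoint, and the links created for $(c,Q)$ gain and lose voters only in $D(c,Q)$. Gains and losses in this set are equal in number, so
\begin{equation}\label{eq:count}
|\{j\in Q:c\in J_j\}|\le u(c,Q)+\big(\text{number of spares that gain a voter in }D(c,Q)\big).
\end{equation}

For columns $2q$ and $2q+6$, the left-hand side is $N$ and the capacity is $q$. So every spare gains a voter in both columns, and hence also in column $2q+1$. Say that a spare \emph{serves} $i$ if its layer is $2i-2$ or $2i-1$. Odd columns have no long links, so the only losses in the odd columns of these two layers are those of $o_i$, one for each odd column of $J_i$. Column $2q+1$ thus shows that no two spares serve the same occurrence. The two odd columns bordering $J_i$ show that a spare serving $i$ stays within $J_i$.

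Let $Y$ consist of the $q$ occurrences that are not served. The spares counted in \eqref{eq:count} serve distinct $j\in Q\setminus Y$ with $c\in J_j$. Subtracting their number from both sides shows that $Y$ fits.

\smallskip\noindent\textbf{Case of prices $0$ and $\infty$:}
We reduce from \textsc{RX3C}. There are three initial voters, followed by one voter for each position of the row. The initial voters approve $p$, and all voters approve a candidate $d$. There are also $2n$ block candidates, a candidate for each element, and a candidate for each separator, all without approvals. At price $0$, slot $(i,x)$ may replace $d$ by a block candidate or by the candidate of $x$, and a separator may replace $d$ by its own candidate. All other swaps cost $\infty$, and $B=0$.

By the VI property, a block candidate can gain only slots from one block, and an element candidate can gain at most one slot. So $p$ wins exactly if $d$ loses the whole row. By Lemma~\ref{lem:row}, this is possible if and only if there is an exact cover.
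\end{proof}

\subsection{Candidate Interval Elections}

Kusek et al.~\cite[Theorem~7]{K} proved hardness of unit-price CI swaps for large committees. One seat is enough.

\begin{theorem}\label{thm:ci}
\textsc{AV-SwapApprovals-CI-Bribery} is $\np$-complete, even for $k=1$. The same holds for the variant with prices in $\{0,\infty\}$.
\end{theorem}
\begin{proof}
We reduce from \textsc{RX3C} and set $B=9n$. A \emph{margin} is a run of $B+1$ \emph{neutral} candidates, and separators also count as neutral. From left to right, the axis consists of a margin, the row, a margin, three \emph{block receivers}, a neutral candidate followed by a \emph{receiver} for each element, a margin, and $p$.

For each block, a block voter approves the interval from the first slot of that block up to, but excluding, the block receivers. For each slot $(i,x)$, a slot voter approves the interval from that slot up to, but excluding, the receiver of $x$. A \emph{filler pair} for a candidate $c$ consists of a voter approving everything before $c$ and a voter approving everything after $c$. It lowers the score of $c$ by one relative to all others. We add filler pairs until $\score(c)-\score(p)$ is $1$ for slots, $-2n$ for block receivers, $-1$ for element receivers, and $0$ for neutral candidates. The two outer margins need no filler pairs, so each ballot contains a whole margin.

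Given an exact cover, shift the $2n$ block voters outside it by three positions to the right, and shift the $3n$ slot voters in it by one position to the right. This takes $B$ swaps, each from a slot to a receiver, and makes all scores equal.

Conversely, suppose that at most $B$ swaps make $p$ a winner. Every ballot keeps some of its candidates, and the last margin prevents $p$ from gaining a voter. Each of the $9n$ slots must therefore lose a voter, which exhausts the budget. Thus only slots lose voters and only receivers gain them, at most $2n$ for a block receiver and at most one for an element receiver.

A filler voter cannot move, as it would drop the first or the last candidate of the axis. No other voter can move to the left, as its last candidate is neutral. A block voter that moves to the right drops only slots of its block and picks up the first block receiver, so at most $2n$ block voters move. A slot voter that moves picks up the receiver of its element. It moves by just one position, because the next candidate is neutral, and at most one slot voter moves for each element. Every slot is dropped by someone, so Lemma~\ref{lem:row} gives an exact cover.

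For prices in $\{0,\infty\}$, use the same election, give price $0$ exactly to the swaps from slots to receivers, and set the budget to $0$. The prices now ensure that only slots lose voters and only receivers gain them. The rest of the argument is the same.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For deletions, the case $|\Pi|=1$ follows from Theorem~\ref{thm:alg}, and $\Pi=\{0,\infty\}$ was handled before Theorem~\ref{thm:two}. Every other $\Pi$ contains a pair covered by Theorem~\ref{thm:two}.

For swaps, $\Pi=\{\infty\}$ allows no changes. If $\Pi=\{0\}$, the answer is always yes. In a CI election we move every nonempty ballot so that it contains $p$, and in a VI election we exchange the intervals of $p$ and a top-scoring candidate. Every other $\Pi$ either equals $\{0,\infty\}$ or contains a positive finite price. Theorems~\ref{thm:vi} and~\ref{thm:ci} cover both cases, after scaling the budget in the second one.
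\end{proof}

\section{Destructive Bribery}

In destructive bribery, the goal is that a given candidate $d$ belongs to no winning committee, that is, at least $k$ candidates have a higher score. Kusek et al.~\cite[Theorem~10]{K} showed hardness of priced VI swaps. Exchanging gains and losses in our construction removes the need for prices.

\begin{theorem}\label{thm:destr}
The destructive variant of \textsc{AV-SwapApprovals-VI-Bribery} is $\np$-complete.
\end{theorem}
\begin{proof}
Take the unit-price election from Theorem~\ref{thm:vi}, with the same numbers $T$ and $\Lambda$. Remove the spares, turn the sinks into long links, and replace $p$ by a candidate $d$ approved by voters $1,\dots,T-1$. Let $o_i$ now be approved by the voters strictly between $\pt{2i-2}{\max J_i}$ and $\pt{2i-1}{\min J_i}$, so that its score is $T-\delta$. There are $\Lambda$ short links. Let $k$ be the number of all links plus $q$, and let the budget be $B'=q\delta+\Lambda\le B$.

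Let $Y$ be a fitting set of size $q$. Apply the bribery from Theorem~\ref{thm:vi} to the links and to the $o_i$ with $i\in Y$, with every gain of a voter replaced by a loss of the same voter and vice versa. These $k$ candidates end with intervals of length at least $T$, so they all beat $d$.

Conversely, consider a successful bribery. Each candidate other than $d$ has more than $B$ voters. If it lacks voter $1$ or voter $T-1$, its interval is more than $B$ positions away from that voter. So nobody gains these two voters, $d$ keeps both, and $d$ loses nothing. Thus $k$ other candidates reach score at least $T$. Since $\delta>1$, the budget allows this only if they are all the links and $q$ candidates $o_i$, say those with $i\in Y$.

The budget is then exhausted. Each short link gains exactly one voter, each $o_i$ with $i\in Y$ gains exactly $\delta$ voters, and these candidates lose nothing. Such an $o_i$ gains one voter in each column of $J_i$, in layer $2i-2$ or $2i-1$. There are no other gains, so each long link loses at most one voter, at one of its ends. For $i\notin Y$, the two end voters of $o_i$ lie in odd columns of layers $2i-2$ and $2i-1$, where nobody gains a voter. Hence this $o_i$ loses nothing. Comparing gains and losses in each set $D(c,Q)$ shows that $Y$ fits.
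\end{proof}

\section{Summary}

Together with the algorithms of Kusek et al., our results classify constructive AV bribery in CI and VI elections for each of their operations and every set of prices. The classification is the same for single-winner and multiwinner elections. For swaps, the interval structure alone causes hardness. For deletions, it does so only if the price of an approval can depend on the voter. We leave open the approximability of the hard cases, the case $k=1$ of Theorem~\ref{thm:voter}, and the remaining destructive variants.

\end{document}
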